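\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ques}[theo]{Question}
\newtheorem{problem}[theo]{Problem}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{claim}[theo]{Claim}
\numberwithin{theo}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\co}{\textup{co}}
\newcommand{\exco}{\textup{exco}}

\title{The Big Triangle and Expanded Cliques in $\ell_p$-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The big triangle $T^{(2k)}$ is the $2k$-uniform hypergraph whose edges are the pairwise unions of three disjoint $k$-sets. Balogh, Clemen and Lidick\'y asked for its codegree squared density $\sigma(T^{(2k)})$, and whether Frankl's construction, which is asymptotically optimal for the number of edges and for the minimum codegree, attains it. We show that it does not for any $k\geq 2$, and that for all sufficiently large $k$
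\[
\sigma(T^{(2k)})=\frac14+\frac{k-1}{4k}\,(2k)^{-1/(k-1)}.
\]

More generally, let $q$ be a power of two and $p>1$. For all large $k$ and $n$ we prove an exact structure theorem for the $n$-vertex $2k$-uniform hypergraphs that maximize the $\ell_p$-norm of the codegree vector without containing an expanded clique on $q+1$ parts. The main tool is a stability theorem for expanded cliques whose constants do not depend on the uniformity. No part of the proof is computer assisted.
\end{abstract}

\section{Introduction}

Let $H$ be an $n$-vertex $r$-uniform hypergraph (or $r$-graph). The \emph{codegree} $d_H(S)$ of an $(r-1)$-set $S$ is the number of edges containing it. For a real number $p\geq1$ let
\[
\co_p(H)=\sum_{S\in\binom{V(H)}{r-1}}d_H(S)^p .
\]
Given an $r$-graph $F$, denote by $\exco_p(n,F)$ the maximum of $\co_p(H)$ over all $F$-free $r$-graphs $H$ on $n$ vertices, and let
\[
\sigma_p(F)=\lim_{n\to\infty}\frac{\exco_p(n,F)}{\binom{n}{r-1}(n-r+1)^p}.
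\]
Thus $\sigma_1(F)$ is the Tur\'an density $\pi(F)$, and $\sigma(F)=\sigma_2(F)$ is the \emph{codegree squared density} of Balogh, Clemen and Lidick\'y~\cite{BCLmain,BCLsurvey}. General exponents were studied by Chen, I\v{l}kovi\v{c}, Le\'on, Liu and Pikhurko~\cite{CILLP}. The value of $\sigma$ is now known for a number of $3$-graphs, among them the tetrahedron~\cite{BCLmain}, tight cycles~\cite{DLPV}, and tight cycles of length at least five minus an edge~\cite{BDHLZ}. Those proofs use flag algebra computations, which are out of reach in large uniformity.

For $k,q\geq2$, the \emph{expanded clique} $C_{q+1}^{(2k)}$ is the $2k$-graph whose edges are the pairwise unions of $q+1$ disjoint $k$-sets. The \emph{big triangle} is $T^{(2k)}=C_3^{(2k)}$. Expanded cliques form one of the few infinite families of hypergraphs for which Tur\'an densities are known, and the relevant constructions are algebraic. Let $q$ be a power of two and let $\Gamma$ be the elementary abelian group of order $q$. For a labeling $h:V\to\Gamma$ and $X\subseteq V$ write $h(X)=\sum_{v\in X}h(v)$, and define
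\[
L(h)=\left\{e\in\binom{V}{2k}:\ h(e)\neq0\right\}.
\]
For $q=2$ this is an \emph{odd bipartite} hypergraph: its edges are the $2k$-sets meeting both sides of a bipartition in an odd number of vertices.

Frankl~\cite{Frankl} proved $\pi(T^{(2k)})=1/2$, and Sidorenko~\cite{Sidorenko} proved $\pi(C^{(2k)}_{q+1})\leq 1-1/q$, with equality if $q$ is a power of two. In both cases the lower bound is given by $L(h)$ with all labels used equally often. Keevash and Sudakov~\cite{KS} determined the Tur\'an number of $T^{(2k)}$ for large $n$, and Mubayi and Zhao~\cite{MZ} noted that the balanced odd bipartite hypergraph is also asymptotically optimal for the minimum codegree. Balogh, Clemen and Lidick\'y showed the same for the sum of the squared degrees of the $k$-sets. They asked whether it is optimal for the codegree squared sum as well, which would mean $\sigma(T^{(2k)})=1/4$.

\begin{ques}[Balogh, Clemen and Lidick\'y~\cite{BCLsurvey}]
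What is $\sigma(T^{(2k)})$?
\end{ques}

We answer this question for all but finitely many $k$.

\begin{theo}\label{triangle}
There exists $k_0$ such that for all $k\geq k_0$
\begin{align}\label{trianglevalue}
\sigma(T^{(2k)})=\frac14+\frac{k-1}{4k}\,(2k)^{-1/(k-1)}.
\end{align}
Furthermore, for $n\geq n_0(k)$ every $T^{(2k)}$-free $2k$-graph $H$ on $n$ vertices with $\co_2(H)=\exco_2(n,T^{(2k)})$ is odd bipartite, and its smaller part has $\frac12\left(1-(2k)^{-1/(2k-2)}\right)n+o(n)$ vertices.
\end{theo}

So $\sigma(T^{(2k)})$ tends to $1/2$, twice the value of the balanced construction, and the smaller part contains only about a $\frac{\log k}{4k}$ fraction of the vertices. For odd $k$ the number in \eqref{trianglevalue} has algebraic degree $k-1$ by Eisenstein's criterion, although $T^{(2k)}$ has just three edges. The lower bound in \eqref{trianglevalue} holds for every $k\geq2$. We do not prove the matching upper bound for small $k$, and we have not computed $k_0$; see Section~\ref{discussion}.

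Theorem~\ref{triangle} is a special case of a result that covers every exponent $p>1$ and every expanded clique in the equality case of Sidorenko's theorem. For $\theta\in[0,1]$ set
\begin{align}\label{phi}
\varphi(\theta)=\frac{1+(q-1)\theta^{2k-1}}{q}\left(\frac{(q-1)(1-\theta)}{q}\right)^p+\frac{(q-1)(1-\theta^{2k-1})}{q}\left(\frac{q-1+\theta}{q}\right)^p .
\end{align}

\begin{theo}\label{main}
Let $q\geq2$ be a power of two and let $p>1$. There exists $k_0=k_0(p,q)$ such that for all $k\geq k_0$ and $n\geq n_0(k,p,q)$ the following holds. If $H$ is a $C_{q+1}^{(2k)}$-free $2k$-graph on $n$ vertices with $\co_p(H)=\exco_p(n,C_{q+1}^{(2k)})$, then $H=L(h)$ for some $h:V(H)\to\Gamma$. Furthermore,
\[
\sigma_p(C_{q+1}^{(2k)})=\max_{0\leq\theta\leq1}\varphi(\theta).
\]
\end{theo}

The extremal hypergraphs in Theorem~\ref{triangle} have edge density $1/2-\Theta(1/k)$. This is close to the Tur\'an density, but a stability theorem for fixed $k$ says nothing about it, because the admissible error might decay faster than $1/k$. We therefore prove a stability theorem in which the error does not depend on $k$.

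\begin{theo}\label{stability}
For every integer $q\geq2$ and every $\varepsilon>0$ there exists $\delta>0$ such that the following holds for all $k\geq2$ and $n\geq n_0(k,q,\varepsilon)$. If $H$ is a $C_{q+1}^{(2k)}$-free $2k$-graph on $n$ vertices with at least $(1-\frac1q-\delta)\binom n{2k}$ edges, then $q$ is a power of two and there is a labeling $h:V(H)\to\Gamma$ with $|H\triangle L(h)|\leq\varepsilon\binom{n}{2k}$.
\end{theo}

The closest earlier results are those of Keevash and Sudakov~\cite{KS}. They proved stability for $q=2$ with $\delta$ depending on $k$, and they treated every $q$ when $k=2$, where they also discovered that the group structure is forced. The uniformity in $k$ comes from direct sum testing, a topic in property testing initiated by David, Dinur, Goldenberg, Kindler and Shinkar~\cite{DDGKS}.

In Section~\ref{prelim} we fix notation and prove three lemmas on symmetric functions. Section~\ref{construction} contains the lower bounds. We prove Theorem~\ref{stability} in Section~\ref{sec:stability} and Theorems~\ref{triangle} and~\ref{main} in Section~\ref{sec:exact}. Section~\ref{discussion} discusses the remaining cases.

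\section{Preliminaries}\label{prelim}

\subsection{Terminology and notation}
Let $V$ be a set of $n$ vertices. We identify a hypergraph with its edge set and use the following conventions.
\begin{itemize}[leftmargin=*]
\item The \emph{density} of a family of $2k$-sets is its size divided by $\binom{n}{2k}$.
\item \emph{Random sets} of given sizes are chosen uniformly subject to being pairwise disjoint. \emph{Random tuples} have independent uniform entries from $V$. If $O(k)$ vertices are chosen in total, the two models differ by $O(k^2/n)$ in total variation.
\item A function on $V^m$ is \emph{symmetric} if it is invariant under permutations of the coordinates. A function on $m$-sets is regarded as a symmetric function on $V^m$ by giving it a fixed value on the tuples with a repeated entry. For indicator functions this value is $0$.
\item Two functions on $V^m$ are \emph{$\varepsilon$-close} if they differ on at most an $\varepsilon$ fraction of $V^m$.
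\item For $\psi:V^m\to\mathbb R$ and $0\leq t\leq m$, denote $\psi^{(t)}=\E[\psi\mid x_1,\dots,x_t]$. Thus $\E(\psi^{(t)})^2=\E\,\psi(x)\psi(y)$, where $x,y$ are random tuples that share $t$ coordinates and are otherwise independent.
\end{itemize}

\subsection{Symmetric functions}
We use the orthogonal (Hoeffding or Efron--Stein) decomposition $\psi=\sum_{I\subseteq[m]}\psi^{=I}$, see~\cite[Section~8.3]{ODonnell}. The functions $\psi^{=I}$ are pairwise orthogonal and $\psi^{(t)}=\sum_{I\subseteq[t]}\psi^{=I}$. Put $\omega_l=\sum_{|I|=l}\E(\psi^{=I})^2$. Then $\omega_0=(\E\psi)^2$ and $\sum_l\omega_l=\E\psi^2$, and for symmetric $\psi$ we have
\begin{align}\label{levels}
\E(\psi^{(t)})^2=\sum_{l=0}^m\frac{\binom tl}{\binom ml}\,\omega_l .
\end{align}

The first lemma is used twice, once for stability and once for the exact result. What matters is that $5/6<1$.

\begin{lemma}\label{halves}
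Let $m\geq2$ and $i=\lfloor m/2\rfloor$. Let $\psi:V^m\to\{0,1\}$ be symmetric with mean $\eta\leq1/200$, and suppose that $\E[\psi\mid x_1=v]\leq0.51$ for all $v\in V$. Then
\[
\E(\psi^{(i)})^2+\E(\psi^{(m-i)})^2\leq\frac56\eta+2\eta^2 .
\]
\end{lemma}
\begin{proof}
Let $u(v)=\E[\psi\mid x_1=v]-\eta$ and $Y=u(x_1)+\dots+u(x_m)$, so that $\omega_1=\E Y^2=\E\psi Y$. The summands of $Y$ are independent, have mean zero and are at most $0.51$ in absolute value. Hence
\[
\E Y^4\leq 0.51^2\omega_1+3\omega_1^2\leq(0.51^2+3\eta)\omega_1\leq\frac{8}{27}\omega_1 .
\]
H\"older's inequality gives $\omega_1^4\leq\eta^3\,\E Y^4$, and so $\omega_1\leq2\eta/3$.

Now add \eqref{levels} for $t=i$ and $t=m-i$. The coefficient of $\omega_0$ is $2$ and that of $\omega_1$ is $1$. For $l\geq2$ the coefficient of $\omega_l$ is at most that of $\omega_2$, which is $1-\frac{2i(m-i)}{m(m-1)}\leq\frac12$. The sum is therefore at most $2\eta^2+\omega_1+\frac12(\eta-\omega_1)\leq2\eta^2+\frac56\eta$.
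\end{proof}

\begin{lemma}\label{constant}
Let $m\geq2$ and let $F$ be a symmetric function on $V^m$. If $F$ is $\varepsilon$-close to a function that does not depend on the first $\lfloor m/2\rfloor$ coordinates, then $F$ is $6\varepsilon$-close to a constant.
\end{lemma}
\begin{proof}
By symmetry, resampling any given set of at most $\lfloor m/2\rfloor$ coordinates of a random tuple changes $F$ with probability at most $2\varepsilon$. The set $[m]$ can be partitioned into at most three such sets. So $\Pr[F(x)\neq F(y)]\leq6\varepsilon$ for independent $x$ and $y$, and it remains to fix a suitable $y$.
\end{proof}

\subsection{Direct sums}
Call a function $V^m\to\FF_2$ \emph{affine} if it has the form $a+h(x_1)+\dots+h(x_m)$. Call it \emph{split} if it has the form $\alpha(U)+\beta(W)$, where $U$ consists of the first $\lfloor m/2\rfloor$ coordinates and $W$ of the others.

The next lemma is a variant of the direct sum testing theorems in~\cite{DDGKS,DG}. We include a proof of the form we need. Its scheme, an induction by restrictions combined with a sharper estimate for functions that are already close, is the one used for Reed--Muller codes in~\cite{BKSSZ}.

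\begin{lemma}\label{directsum}
Let $m\geq1$, $n\geq n_0(m)$ and $0\leq\varepsilon\leq10^{-5}$. If a symmetric function $F:V^m\to\FF_2$ is $\varepsilon$-close to a split function, then it is $50\varepsilon$-close to an affine function.
\end{lemma}
\begin{proof}
We use induction on $m$. The case $m=1$ is trivial. Let $m\geq2$ and $i=\lfloor m/2\rfloor$, and let $F$ be $\varepsilon$-close to $\alpha(U)+\beta(W)$.

By averaging we can fix the last coordinate so that the two functions remain $\varepsilon$-close. The restriction of $F$ is symmetric, and the two groups of remaining coordinates differ in size by at most one. By induction the restriction is $50\varepsilon$-close to an affine function, given by some $h:V\to\FF_2$. Fixing the other coordinates of $W$ as well, we see that $\alpha(U)+\sum_{j\leq i}h(x_j)$ is $51\varepsilon$-close to a constant. So the symmetric function $F+\sum_{j\leq m}h(x_j)$ is $52\varepsilon$-close to a function of $W$. By Lemma~\ref{constant}, $F$ is $312\varepsilon$-close to an affine function.

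It remains to improve the constant. Choose an affine function closest to $F$, let $\psi$ be the indicator of the set where the two differ, and let $\eta=\E\psi$. Then $\eta+\varepsilon\leq313\varepsilon<1/200$. Changing the label of one vertex $v$ in the affine function changes $\eta$ by
\[
\frac mn\left(1-2\,\E[\psi\mid x_1=v]\right)+O\!\left(\frac{m^2}{n^2}\right).
\]
This is nonnegative, so $\E[\psi\mid x_1=v]\leq0.51$ and Lemma~\ref{halves} applies to $\psi$.

Affine functions are split, so $\psi$ is $\varepsilon$-close to the indicator of $\alpha'(U)\neq\beta'(W)$ for some $\{0,1\}$-valued $\alpha',\beta'$. Let $a=\E\alpha'$ and $b=\E\beta'$. Complementing both functions if necessary, we may assume $a\leq1/2$. Since
\[
\eta-\varepsilon\leq a+b(1-2a)\leq\eta+\varepsilon,
\]
we have $a\leq\eta+\varepsilon$ and $b\leq2(\eta+\varepsilon)$. From $(\psi^{(i)}-\alpha')^2\geq0$ we get
\[
\E(\psi^{(i)})^2\geq2\,\E\psi\alpha'-a\geq2\big(a(1-b)-\varepsilon\big)-a=a-2ab-2\varepsilon,
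\]
and in the same way $\E(\psi^{(m-i)})^2\geq b-2ab-2\varepsilon$. Adding these and using Lemma~\ref{halves} yields
\[
\eta-5\varepsilon-4(\eta+\varepsilon)^2\leq\frac56\eta+2\eta^2 .
\]
Thus $\eta/6\leq5\varepsilon+6(\eta+\varepsilon)^2\leq5\varepsilon+0.03(\eta+\varepsilon)$, which gives $\eta\leq50\varepsilon$.
\end{proof}

\section{Lower Bounds}\label{construction}

Let $q$ be a power of two. Among any $q+1$ disjoint $k$-sets there are two, say $A$ and $B$, with $h(A)=h(B)$, and then $h(A\cup B)=0$. So $L(h)$ is $C_{q+1}^{(2k)}$-free.

For a $2k$-graph $H$ let $x_H(S)=d_H(S)/(n-2k+1)$ be the normalized codegree, and let $\Phi(H)=\E\, x_H(S)^p$ for a random $(2k-1)$-set $S$. Let $\nu$ be the distribution of $h(v)$ for a random vertex $v$. A vertex $v\notin S$ extends $S$ to an edge of $L(h)$ if and only if $h(v)\neq h(S)$. Therefore, for fixed $k$ and $p$,
\begin{align}\label{Phinu}
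\Phi(L(h))=\Phi(\nu)+O(1/n),\qquad\text{where}\qquad\Phi(\nu)=\sum_{a\in\Gamma}\nu^{*(2k-1)}(a)\,(1-\nu(a))^p
\end{align}
and $\nu^{*j}$ is the $j$-fold convolution of $\nu$.

Let $\nu_\theta$ be the distribution with $\nu_\theta(a)=(1-\theta)/q$ for all $a\neq0$. Then $\nu_\theta^{*j}=\nu_{\theta^j}$, so $\Phi(\nu_\theta)=\varphi(\theta)$. Hence for every $k\geq2$
\begin{align}\label{lower}
\sigma_p(C_{q+1}^{(2k)})\geq\max_{0\leq\theta\leq1}\varphi(\theta)\geq\varphi\!\left(1-\frac{\log k}{k}\right)\geq1-\frac1q-O_{p,q}\!\left(\frac{\log k}{k}\right).
\end{align}
For $p=q=2$ we have
\begin{align}\label{phitriangle}
\varphi(\theta)=\frac{1+\theta^2-2\theta^{2k}}{4}.
\end{align}
This function has its unique maximum on $[0,1]$ at $\theta=(2k)^{-1/(2k-2)}$, where it equals the right-hand side of \eqref{trianglevalue}. In particular $\sigma(T^{(2k)})>1/4$ for all $k\geq2$.

\section{Proof of Theorem~\ref{stability}}\label{sec:stability}

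Fix an integer $q\geq2$, and let $H$ be a $C_{q+1}^{(2k)}$-free $2k$-graph on $V$ with density at least $1-1/q-\delta$, where $\delta>0$ is small. In this section $o(1)$ denotes a quantity bounded in absolute value by a function of $q$ and $\delta$ alone that tends to $0$ with $\delta$. All estimates hold for every $k\geq2$, provided that $n$ is large in terms of $k$, $q$ and $\delta$.

Following Frankl~\cite{Frankl} and Sidorenko~\cite{Sidorenko}, let $G$ be the graph on the $N=\binom nk$ subsets of size $k$ in which $A$ and $B$ are adjacent if $A\cup B\in H$. It is $K_{q+1}$-free and has at least $(1-1/q-o(1))N^2/2$ edges. Let $c$ be a $q$-colouring of the $k$-sets with the smallest number of monochromatic edges. By the Erd\H{o}s--Simonovits stability theorem~\cite{Simonovits}, a $K_{q+1}$-free graph with this many edges can be made $q$-partite by deleting $o(N^2)$ edges. So $c$ has $o(N^2)$ monochromatic edges.

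Call a $q$-colouring of the $k$-sets \emph{good} if every colour class has size $(1/q+o(1))N$ and only $o(N^2)$ pairs with different colours are non-adjacent in $G$. Since at least $(1-1/q-o(1))N^2/2$ edges join different classes, $c$ is good. If $f$ denotes the indicator function of $H$, then for random $k$-sets or $k$-tuples $A,B$
\begin{align}\label{fc}
\Pr\big[f(A,B)\neq\mathbf 1_{c(A)\neq c(B)}\big]=o(1).
\end{align}

We record two standard facts for use in Section~\ref{sec:exact}.

\begin{lemma}\label{local}
\begin{itemize}
\item[(a)] Every $k$-set has $o(N)$ neighbours of its own colour under $c$.
\item[(b)] Let $g$ be a good colouring and let $\mathcal L$ be a family containing all but $o(N)$ of the $k$-sets. Let $\mathcal D(g,\mathcal L)$ be the family of $k$-sets $A$ for which at least $N/(3q)$ sets $C\in\mathcal L$ satisfy $A\cap C=\emptyset$, $g(A)\neq g(C)$ and $A\cup C\notin H$. Then every edge of $G$ that is monochromatic under $g$ has an end in $\mathcal D(g,\mathcal L)$.
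\end{itemize}
\end{lemma}
\begin{proof}
For a good colouring there is $\kappa=o(1)$ with the following property: given families of size at least $\kappa N$ in distinct colour classes, we can pick pairwise adjacent sets, one from each family. Indeed, independent random choices work with positive probability.

If $A$ has at least $\kappa N$ neighbours of its own colour under $c$, then by the minimality of $c$ it has that many of every colour. We obtain a $K_{q+1}$, and (a) follows. If neither end of a monochromatic edge $AB$ is in $\mathcal D(g,\mathcal L)$, then $A$ and $B$ have at least $(\frac1{3q}-o(1))N$ common neighbours in each of the other $q-1$ classes. Again we obtain a $K_{q+1}$, and (b) follows.
\end{proof}

Theorem~\ref{stability} is an immediate consequence of \eqref{fc} and the next proposition.

\begin{prop}\label{additive}
The number $q$ is a power of two. Moreover, the colours can be identified with the elements of $\Gamma$ so that, for some $h:V\to\Gamma$, all but $o(N)$ of the $k$-sets $A$ satisfy $c(A)=h(A)$.
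\end{prop}
\begin{proof}
Let $i=\lfloor k/2\rfloor$. We work with independent random tuples $U_0,U,U'\in V^i$ and $W,W'\in V^{k-i}$. Let $\rho_U\in\mathbb R^q$ be the distribution of $c(U,W)$ given $U$.

\begin{claim}\label{spread}
With probability $1-o(1)$ all entries of $\rho_U$ are at least $1/(2q)$.
\end{claim}
\begin{proof}
Since $c$ is good, \eqref{fc} gives $\E\,|f^{(k)}-(1-1/q)|=o(1)$. As $2i\leq k$, the same holds for $f^{(2i)}$. On the other hand $\langle\rho_U,\rho_{U'}\rangle=\Pr[c(U,W)=c(U',W')\mid U,U']$. By \eqref{fc} and the symmetry of $f$, the mean absolute difference between this and $1-f^{(2i)}(U,U')$ is $o(1)$. So the vectors $y_U=\rho_U-(1/q,\dots,1/q)$ satisfy
\[
\E\langle y_U,y_{U'}\rangle^2=\E\big(\langle\rho_U,\rho_{U'}\rangle-1/q\big)^2=o(1).
\]
The left-hand side is the sum of the squared entries of the $q\times q$ matrix $\E\, y_Uy_U^{\mathsf T}$. Hence the trace $\E\|y_U\|^2$ of this matrix is $o(1)$, and the claim follows.
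\end{proof}

The symmetry of $f$ and \eqref{fc} also show that with probability $1-o(1)$
\begin{align}\label{swap}
c(U,W)=c(U',W')\quad\Longleftrightarrow\quad c(U',W)=c(U,W').
\end{align}
Given $\xi>0$, call the pair $(U,U')$ \emph{regular} if \eqref{swap} fails with conditional probability less than $\xi^2$ and all entries of $\rho_U$ and $\rho_{U'}$ are at least $1/(2q)$. By Markov's inequality and Claim~\ref{spread}, we can choose $\xi=o(1)$ so that at most a $\xi$ fraction of the pairs are not regular.

\begin{claim}\label{involution}
For every regular pair $(U,U')$ there is a permutation $\tau=\tau_{U,U'}$ of the colours such that $\tau^2$ is the identity and $\Pr_W[c(U',W)\neq\tau(c(U,W))]\leq q^2\xi$.
\end{claim}
\begin{proof}
Call a pair of colours $(a,a')$ \emph{heavy} if $\Pr_W[c(U,W)=a,\ c(U',W)=a']\geq\xi$. As $\xi\leq1/(2q^2)$, every colour is the first entry of some heavy pair and the second entry of some heavy pair. If $(a,a')$ and $(b,b')$ are heavy, then $W$ and $W'$ realize them with probability at least $\xi^2$. So \eqref{swap} holds for them, that is, $a=b'$ if and only if $a'=b$.

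Given $a$, choose a heavy pair $(b,a)$. Then every heavy pair $(a,a')$ has $a'=b$. Thus the heavy pairs form the graph of a map $\tau$, and $\tau(\tau(a))=\tau(b)=a$. The other pairs have total probability at most $q^2\xi$.
\end{proof}

For pairs that are not regular, let $\tau_{U,U'}$ be the identity. Fix $U_0$ such that the three pairs $(U_0,U)$, $(U_0,U')$ and $(U,U')$ are all regular with probability at least $1-3\xi$. Write $\tau_U=\tau_{U_0,U}$ and $\beta(W)=c(U_0,W)$.

If the three pairs are regular, then $\tau_{U,U'}\tau_U$ and $\tau_{U'}$ agree at $\beta(W)$ with probability at least $1-3q^2\xi$. Since $\beta(W)$ takes every colour with probability at least $1/(2q)$, the two permutations are equal. So $\tau_{U'}\tau_U=\tau_{U,U'}$ squares to the identity, which means that $\tau_U$ and $\tau_{U'}$ commute.

Call a permutation \emph{popular} if $\tau_U$ equals it with probability greater than $\sqrt{3\xi}$. Any two popular permutations commute, so the popular permutations generate an elementary abelian $2$-group $\Gamma'$. With probability $1-o(1)$,
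\begin{align}\label{action}
\tau_U\in\Gamma'\qquad\text{and}\qquad c(U,W)=\tau_U(\beta(W)).
\end{align}

The $\Gamma'$-orbit of $c(U,W)$ is a symmetric function on $V^k$, and by \eqref{action} it is $o(1)$-close to a function of $W$. By Lemma~\ref{constant} it is $o(1)$-close to a constant. Every colour has probability $1/q+o(1)$, so there is only one orbit. A transitive abelian permutation group is regular. Hence $q=|\Gamma'|$ is a power of two, and we can identify the colours with $\Gamma\cong\Gamma'$ so that the action is addition.

Now \eqref{action} says that each of the $\log_2q$ binary coordinates of $c$ is $o(1)$-close to a split function. By Lemma~\ref{directsum}, there are $a\in\Gamma$ and $h:V\to\Gamma$ such that $c(A)=a+h(A)$ with probability $1-o(1)$. Adding $a$ to the names of all colours completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{triangle} and~\ref{main}}\label{sec:exact}

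Fix a power of two $q\geq 2$ and a real number $p>1$. In this section asymptotic notation refers to $k\to\infty$, implicit constants may depend on $p$ and $q$, and $n$ is large in terms of $k$.

Let $H$ be a $C_{q+1}^{(2k)}$-free $2k$-graph on $V$ that maximizes $\Phi(H)$. By \eqref{lower} and Tur\'an's theorem applied to $G$,
\begin{align}\label{sandwich}
1-\frac1q-O\!\left(\frac{\log k}{k}\right)\leq\E\,x_H(S)^p\leq\E\,x_H(S)\leq1-\frac1q+o(1).
\end{align}
The density of $H$ is $\E\,x_H(S)$, so Section~\ref{sec:stability} applies with $\delta=O(\log k/k)$. Its error terms depend only on $q$ and $\delta$, and are therefore $o(1)$ in the present sense. We keep the notation $G$, $N$, $c$ and $f$.

\subsection{Choosing the labeling}
Choose $h:V\to\Gamma$ so that $c(A)\neq h(A)$ for as few $k$-sets $A$ as possible, and set $\gamma(A)=c(A)+h(A)$. By Proposition~\ref{additive}, $\gamma(A)=0$ for all but $o(N)$ sets. Hence $A\mapsto h(A)$ is a good colouring and $H\triangle L(h)$ has density $o(1)$. Adding $a$ to the label of a single vertex $v$ does not improve $h$, so
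\begin{align}\label{minimal}
\Pr[\gamma(A)=a\mid v\in A]\leq\frac12\qquad\text{for all }v\in V\text{ and }a\neq0 .
\end{align}
Adding $a$ to all labels and $ka$ to all colours changes neither $\gamma$ nor $L(h)$. We may therefore assume that $0$ is a most frequent label. Let $Z=\{v:h(v)\neq0\}$ and $s(X)=|X\cap Z|$.

\begin{claim}\label{uniform}
Let $X$ be any set of at most $2k$ vertices, and let $Y$ be a random subset of $V\setminus X$ of a given size between $k/3$ and $2k$. Then $\Pr[h(Y)=a]=1/q+o(1)$ for all $a\in\Gamma$.
\end{claim}
\begin{proof}
Let $\chi$ be a nontrivial character of $\Gamma$. Since $h$ is a good colouring, $|\E\chi(h(v))|^k=o(1)$. Hence $|\E\chi(h(Y))|\leq|\E\chi(h(v))|^{k/3}+o(1)=o(1)$.
\end{proof}

\begin{claim}\label{sparse}
We have $|Z|/n=o(1)$.
\end{claim}
\begin{proof}
By \eqref{sandwich}, $\E(x_H-x_H^p)=o(1)$. The function $x-x^p$ is continuous and positive on $(0,1)$, so $\E\,x_H(1-x_H)=o(1)$. In other words, for a random $(2k-1)$-set $S$ and two further random vertices $v,v'$, the probability that $S\cup\{v\}$ is a non-edge and $S\cup\{v'\}$ is an edge is $o(1)$. This remains true with $L(h)$ in place of $H$.

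In $L(h)$, the set $S\cup\{v\}$ is a non-edge with probability $1/q+o(1)$. Given such $S$ and $v$, the set $S\cup\{v'\}$ is an edge whenever $h(v')\neq h(v)$. As $0$ is a most frequent label, this has probability at least $|Z|/n-o(1)$.
\end{proof}

Let $\lambda=1/(100pq)$. By Claim~\ref{sparse} and Markov's inequality, for every $k$-set $A$ a random $k$-set $B$ disjoint from $A$ satisfies
\begin{align}\label{markov}
\Pr[s(B)>\lambda k/4]=o(1).
\end{align}
Call a $k$-set $A$ \emph{light} if $s(A)\leq\lambda k$. The family $\mathcal L$ of light sets contains all but $o(N)$ of the $k$-sets.

\subsection{Bad and missing edges}
Call the members of $H\setminus L(h)$ \emph{bad} and those of $L(h)\setminus H$ \emph{missing}. The effect of such a set $e$ on $\Phi$ depends on $s(e)$, so we group them as follows.
\begin{itemize}[leftmargin=*]
\item $b_0$ and $b_1$ are the densities of the bad sets with $s(e)\leq\lambda k$ and with $s(e)>\lambda k$, respectively.
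\item $\mu_0$, $\mu_1$ and $\mu_2$ are the densities of the missing sets with $s(e)\leq2\lambda k$, with $2\lambda k<s(e)\leq(1+\lambda)k$ and with $s(e)>(1+\lambda)k$, respectively.
\end{itemize}
We will show that all five numbers are zero. For this it is important that every error term below is a relative error.

Let $A,B$ be random $k$-sets and let $\Lambda$ be the event that both are light. Define
\begin{align*}
D^+&=\Pr[\Lambda,\ c(A)=c(B),\ A\cup B\in H],\\
D^-&=\Pr[\Lambda,\ c(A)\neq c(B),\ A\cup B\notin H],
\end{align*}
and $D=D^++D^-$. For $a\neq0$ let $\psi_a$ be the indicator of the light sets $A$ with $\gamma(A)=a$. Let $\eta_a=\Pr[\psi_a(A)=1]$ and $\eta=\sum_{a\neq0}\eta_a$, so that $\eta=o(1)$.

\begin{claim}\label{etaD}
We have $\eta\leq13qD$.
\end{claim}
\begin{proof}
Let $i=\lfloor k/2\rfloor$. Partition $A=A_1\cup A_2$ and $B=B_1\cup B_2$ at random with $|A_1|=|B_2|=i$, and set $C_1=A_1\cup B_1$ and $C_2=A_2\cup B_2$. The pair $(C_1,C_2)$ has the same distribution as $(A,B)$. For $a\neq0$ let $\mathcal E_a$ be the event that
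\[
\psi_a(A)=1,\qquad\gamma(B)=0,\qquad h(A\cup B)=a,\qquad B,C_1,C_2\in\mathcal L .
\]
These events are pairwise disjoint.

Condition on a set $A$ with $\psi_a(A)=1$. Each $s(A_j)$ is hypergeometric with mean at most $2\lambda k/3$ and variance at most $k$. So with probability $1-o(1)$ we have $s(A_1),s(A_2)\leq3\lambda k/4$, and also $\gamma(B)=0$ and $s(B)\leq\lambda k/4$. Together with Claim~\ref{uniform} this gives
\begin{align}\label{Elower}
\Pr[\mathcal E_a]\geq\left(\frac1q-o(1)\right)\eta_a .
\end{align}

If $\mathcal E_a$ holds, then $c(A)=c(B)$. Suppose that in addition neither $(A,B)$ nor $(C_1,C_2)$ is one of the pairs counted by $D$. Then $A\cup B\notin H$, hence $c(C_1)=c(C_2)$, and hence $\gamma(C_1)+\gamma(C_2)=a$. So either $\gamma(C_1)$ and $\gamma(C_2)$ are both nonzero, or one of them equals $a$.

The probability that $C_1$ and $C_2$ are both light with nonzero $\gamma$ is at most $(1+o(1))\eta^2=o(\eta)$. For the second possibility, reveal $A$ and $C_j$ first and apply Claim~\ref{uniform} to the remaining set $B_{3-j}$. We obtain
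\begin{align*}
\sum_{j=1}^2\Pr[\psi_a(A)=\psi_a(C_j)=1,\ h(A\cup B)=a]
&\leq\left(\frac1q+o(1)\right)\sum_{j=1}^2\Pr[\psi_a(A)=\psi_a(C_j)=1]\\
&\leq\left(\frac1q+o(1)\right)\left(\E(\psi_a^{(i)})^2+\E(\psi_a^{(k-i)})^2\right)\\
&\leq\left(\frac5{6q}+o(1)\right)\eta_a .
\end{align*}
The second inequality holds because random sets are random tuples conditioned on an event of probability $1-o(1)$. The third is Lemma~\ref{halves}, which applies by \eqref{minimal}. Summing over $a$ and comparing with \eqref{Elower},
\[
\left(\frac1q-o(1)\right)\eta\leq2D+\left(\frac5{6q}+o(1)\right)\eta,
\]
and the claim follows.
\end{proof}

\begin{claim}\label{bzero}
We have $b_0\leq\left(1-\frac1{30q}\right)\mu_0$.
\end{claim}
\begin{proof}
By the definition of $\mathcal D(c,\mathcal L)$, a random $k$-set lies in $\mathcal L\cap\mathcal D(c,\mathcal L)$ with probability at most $3qD^-$. By Lemma~\ref{local}, every pair counted by $D^+$ contains such a set, and each such set is in $o(N)$ of these pairs. Thus $D^+=o(D^-)$.

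Let $b=\Pr[\Lambda,\ A\cup B\text{ is bad}]$ and $\mu=\Pr[\Lambda,\ A\cup B\text{ is missing}]$. Then $b_0\leq b$ and $\mu\leq\mu_0$, and
\[
\mu-b=\Pr[\Lambda,\ h(A)\neq h(B)]-\Pr[\Lambda,\ c(A)\neq c(B)]+D^--D^+ .
\]
To compare the two probabilities, first replace $h(A)$ by $c(A)$. This matters only if $A$ is light and $\gamma(A)\neq0$. Given such an $A$, the conditional probability is $1-1/q+o(1)$ both before and after the replacement, because $h$ is a good colouring. So the probability changes by $o(\eta)$. Since $c$ is good, the same holds when we next replace $h(B)$ by $c(B)$. By Claim~\ref{etaD} we get $\mu-b\geq(1-o(1))D$.

A pair counted by $\mu$ with $\gamma(A)=\gamma(B)=0$ is also counted by $D$, so $\mu\leq D+2\eta\leq27qD$. Therefore $\mu-b\geq\mu/(30q)$, which proves the claim.
\end{proof}

\begin{claim}\label{bone}
We have $b_1=o(\mu_0+\mu_1)$.
\end{claim}
\begin{proof}
Let $\mathcal D=\mathcal D(h,\mathcal L)$. The union of a $k$-set and a light set has at most $(1+\lambda)k$ vertices in $Z$, so $\Pr[A\in\mathcal D]\leq3q(\mu_0+\mu_1)$.

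Split a bad set $e$ with $s(e)>\lambda k$ at random into two $k$-sets. By Chebyshev's inequality, with probability at least $1/2$ both have more than $\lambda k/4$ vertices in $Z$. They form an edge of $G$ that is monochromatic under $h$, so one of them is in $\mathcal D$ by Lemma~\ref{local}(b). Using \eqref{markov},
\[
\frac{b_1}2\leq2\Pr[A\in\mathcal D,\ s(B)>\lambda k/4]=o(\Pr[A\in\mathcal D])=o(\mu_0+\mu_1).\qedhere
\]
\end{proof}

\begin{claim}\label{weights}
We have
\[
\Phi(H)-\Phi(L(h))\leq(1+p\lambda)b_0+pb_1-(1-2\lambda)\mu_0-\frac13\mu_1-n^{1-p}\mu_2 .
\]
\end{claim}
\begin{proof}
For a $(2k-1)$-set $S$, let $x$, $x^+$ and $x^-$ be its normalized codegrees in $L(h)$, in the family of bad sets and in the family of missing sets. Then $x_H(S)=x+x^+-x^-$, where $0\leq x^-\leq x$ and $0\leq x^+\leq1-x$. By convexity,
\[
x_H(S)^p-x^p\leq\big((x+x^+)^p-x^p\big)+\big((x-x^-)^p-x^p\big)\leq\big((x+x^+)^p-x^p\big)-x^{p-1}x^- .
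\]
We always have $(x+x^+)^p-x^p\leq px^+$. Let $\zeta=|Z|/(n-2k+1)$, which is $o(1)$. If $h(S)=0$, then $x\leq\zeta$, and convexity on $[x,1]$ gives $(x+x^+)^p-x^p\leq x^+/(1-\zeta)$. If $h(S)\neq0$, then $x\geq1-\zeta$.

Now average over $S$. Each bad or missing set $e$ contributes the mean of the coefficients of its $2k$ subsets $e\setminus\{v\}$, and $h(e\setminus\{v\})=h(e)$ for every $v\in e\setminus Z$. A bad set has $h(e)=0$, so its mean coefficient is at most
\[
\min\left\{p,\ \frac1{1-\zeta}+p\,\frac{s(e)}{2k}\right\}.
\]
A missing set has $h(e)\neq0$, and each of its subsets has $x\geq1/n$. So it is subtracted with a mean coefficient of at least
\[
\max\left\{n^{1-p},\ \left(1-\frac{s(e)}{2k}\right)(1-\zeta)^{p-1}\right\}.
\]
The claim follows by inserting the bounds on $s(e)$.
\end{proof}

Since $(p+2)\lambda\leq\frac{3}{100q}$, Claims~\ref{bzero}, \ref{bone} and~\ref{weights} give
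\[
0\leq\Phi(H)-\Phi(L(h))\leq-\left(\frac1{300q}-o(1)\right)\mu_0-\left(\frac13-o(1)\right)\mu_1-n^{1-p}\mu_2 .
\]
For large $k$ this forces $\mu_0=\mu_1=\mu_2=0$. Then $b_0=b_1=0$ by Claims~\ref{bzero} and~\ref{bone}. Thus $H=L(h)$, which is the first statement of Theorem~\ref{main}.

\subsection{The class sizes}
Fix a large $k$. By \eqref{Phinu} and what we have just proved, $\sigma_p(C_{q+1}^{(2k)})$ is the maximum of $\Phi$ over all probability distributions on $\Gamma$. Let $\nu$ be a limit point, as $n\to\infty$, of the label distributions of extremal hypergraphs, normalized as above. Then $\nu$ attains this maximum. Put $t=1-\nu(0)$. We have $t=o(1)$ by Claim~\ref{sparse}, and $t>0$ since $\Phi(\nu)>0$. The following claim completes the proof of Theorem~\ref{main}.

\begin{claim}\label{sizes}
We have $\nu=\nu_\theta$ for $\theta=1-\frac{qt}{q-1}$.
\end{claim}
\begin{proof}
Let $R=2k-1$. For a character $\chi$ of $\Gamma$ let $\hat\nu(\chi)=\sum_a\nu(a)\chi(a)$, which lies in $[1-2t,1]$. Fourier inversion in \eqref{Phinu} gives
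\begin{align}\label{fourier}
q\,\Phi(\nu)=w_1+\sum_{\chi\neq1}\hat\nu(\chi)^Rw_\chi,\qquad\text{where}\qquad w_\chi=t^p+\sum_{a\neq0}\chi(a)(1-\nu(a))^p .
\end{align}
Here $w_1=q-1-(p+o(1))t$, and $w_\chi=-1+o(1)$ for $\chi\neq1$. In particular $q\,\Phi(\nu)\leq w_1$, and \eqref{lower} yields $t=O(\log R/R)$.

Let $M=\max_{\chi\neq1}\hat\nu(\chi)$. Multiply all $\nu(a)$ with $a\neq0$ by a factor $u$, adjust $\nu(0)$, and differentiate \eqref{fourier} at $u=1$. The derivative of $w_1$ is $-(p+o(1))t$, and the derivative of the sum is $O(RM^{R}t)$. They cancel because $\nu$ is a maximizer, so $M^R=\Omega(1/R)$.

Suppose that $\nu\neq\nu_\theta$. For $\chi\neq1$ we have $\hat\nu_\theta(\chi)=\theta$; put $z_\chi=\hat\nu(\chi)-\theta$. Since $\nu(0)=\nu_\theta(0)$, the numbers $z_\chi$ sum to zero. Hence $z=M-\theta$ is positive, and all $z_\chi$ and all differences $\nu(a)-\nu_\theta(a)$ are $O(z)$. Also $z\leq1-\theta=O(\log R/R)$.

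By Taylor's theorem, the values of $w_1$ at $\nu$ and at $\nu_\theta$ differ by $O(z^2)$. For $\chi\neq1$ we have $w_\chi=-w-w'z_\chi+O(z^2)$, where $-w=-1+o(1)$ is the common value at $\nu_\theta$ and $w'=p(1-\frac{t}{q-1})^{p-1}>0$. Using $\sum z_\chi=0$, we obtain
\begin{align*}
q\big(\Phi(\nu_\theta)-\Phi(\nu)\big)={}&w\sum_{\chi\neq1}\left((\theta+z_\chi)^R-\theta^R-R\theta^{R-1}z_\chi\right)\\
&+w'\sum_{\chi\neq1}\left((\theta+z_\chi)^R-\theta^R\right)z_\chi+O(z^2).
\end{align*}
All terms of both sums are nonnegative. A term of the first sum with $z_\chi=z$ equals
\[
R(R-1)\int_0^zy\,(M-y)^{R-2}\,dy=\Omega\!\left(R^2M^R\min\{z,1/R\}^2\right)=\Omega\!\left(\min\{Rz^2,1/R\}\right).
\]
As $z=O(\log R/R)$, this dominates the error $O(z^2)$. So $\Phi(\nu_\theta)>\Phi(\nu)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triangle}]
Apply Theorem~\ref{main} with $p=q=2$. The function \eqref{phitriangle} has the unique maximizer $\theta=(2k)^{-1/(2k-2)}$, which gives \eqref{trianglevalue}. By Claim~\ref{sizes}, the proportion of vertices in the smaller part of an extremal hypergraph tends to $(1-\theta)/2$.
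\end{proof}

\section{Further Discussion}\label{discussion}

\subsection{Small uniformities}
Our proof needs the extremal hypergraph to have nearly the largest possible number of edges, and we can guarantee this only for large $k$. The following weaker bound holds in every uniformity.

\begin{prop}
For every $k\geq2$,
\[
\sigma(T^{(2k)})\leq\frac14+\frac14\max_{0\leq l\leq2k}\left(1-\frac l{2k}-2\,\frac{\binom kl}{\binom{2k}l}\right).
\]
\end{prop}
\begin{proof}
Let $f$ be the indicator function of a $T^{(2k)}$-free $2k$-graph and let $g=1-2f$. If $f(A,B)=1$ for $k$-tuples $A$ and $B$, then $f^{(k)}(A)+f^{(k)}(B)\leq1$. Averaging over all such pairs gives $2\,\E(f^{(k)})^2\leq\E f$, or equivalently $\E(g^{(k)})^2\leq\E g$. Therefore
\[
4\,\E(f^{(2k-1)})^2=1-2\,\E g+\E(g^{(2k-1)})^2\leq1+\E(g^{(2k-1)})^2-2\,\E(g^{(k)})^2 .
\]
Now apply \eqref{levels} to $g$, whose weights $\omega_l$ sum to $1$, and let $n\to\infty$.
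\end{proof}

For instance, $9/32\leq\sigma(T^{(4)})\leq10/32$. We expect the construction to be optimal.

\begin{conj}
Equality \eqref{trianglevalue} holds for all $k\geq2$.
\end{conj}

\subsection{Other expanded graphs}
For a graph $F$, let $F^{(2k)}$ be obtained by replacing its vertices with disjoint $k$-sets. Suppose that $\chi(F)=q+1$, where $q\geq2$ is a power of two. Then $L(h)$ is $F^{(2k)}$-free, while $F^{(2k)}$ lies in a blow-up of $C^{(2k)}_{q+1}$. Since $\sigma$ is invariant under blow-ups~\cite{BCLmain}, Theorem~\ref{main} gives $\sigma(F^{(2k)})=\sigma(C_{q+1}^{(2k)})$ for all $k\geq k_0(2,q)$.

If $q$ is not a power of two, Theorem~\ref{stability} shows that $\sigma(C_{q+1}^{(2k)})\leq\pi(C_{q+1}^{(2k)})\leq1-1/q-\delta$ with $\delta>0$ independent of $k$. In this case we do not know the answer even asymptotically.

\begin{problem}
Determine $\sigma(C_4^{(2k)})$ up to an error that tends to zero as $k\to\infty$.
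\end{problem}

\end{document}
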